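\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\USW}{\texttt{USW}}
\newcommand{\MAXUSW}{\texttt{MAX-USW}}

\title{One Layer at a Time: A Short Proof for Leximin Allocations of Mixed Manna Under Order-Neutral Submodular Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods and chores among agents with order-neutral submodular valuations whose marginal values lie in $\{-1,0,c\}$, for a positive integer $c$. Cousins, Viswanathan and Zick proved that a leximin allocation can be found in polynomial time in this setting. We give a short proof of their theorem through a different algorithm. Each valuation yields a nested sequence of matroid rank functions, and moving single items is enough to merge welfare-maximizing allocations for these functions into one allocation that is optimal for all of them. The leftover items are then handed out greedily. The only outside result we use is Edmonds' matroid partition algorithm. The same argument shows that leximin allocations are Lorenz dominating and maximize utilitarian welfare.
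\end{abstract}

\section{Introduction}\label{sec:intro}
Many allocation problems involve both {\em goods}, which agents want, and {\em chores}, which they would rather avoid. An employee may welcome a first shift, be indifferent to a second and resent a third. Utilities can then be negative, and a natural goal is a {\em leximin} allocation: one that makes the worst-off agent as well off as possible, then the second worst-off, and so on.

Finding such an allocation is NP-hard in general. \citet{CVZ} identified a tractable class, the order-neutral submodular valuations with marginal values in $\{-1,0,c\}$. Their algorithm must balance the items worth $c$ while keeping the number of items worth $-1$ as small as possible. To do both at once, they develop a weighted version of path augmentation. Their analysis then needs a characterization of when augmentation stops, a potential function to bound its length, and several exchange arguments against a carefully chosen leximin allocation.

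We show that the two goals can be reached separately and then combined, which makes all of these steps unnecessary.

\subsection{Our Results}
We reprove the main theorem of \citet[Section 5]{CVZ} in full generality: for every positive integer $c$ and all order-neutral submodular valuations with marginal values in $\{-1,0,c\}$, a complete leximin allocation can be computed in polynomial time from value queries (Theorem~\ref{thm:main}). The proof also yields their results that leximin allocations maximize utilitarian welfare and are Lorenz dominating (Corollary~\ref{cor:all}).

We assume none of their lemmas. We also do not assume that fair allocations can be computed for binary submodular valuations, which comes out as a special case. Our one subroutine maximizes {\em total} utility under binary submodular valuations (Theorem~\ref{thm:edmonds}). It is weaker than the Yankee Swap subroutine of the original proof, which also guarantees leximin fairness.

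\subsection{Our Techniques}
The proof rests on two ideas.

\noindent\textbf{Merging layers:} With $m$ items, we derive $m+1$ binary submodular functions, called {\em layers}, from each valuation. Layer $k\le m$ counts the items worth $c$, up to a limit of $k$. Layer $m+1$ counts the items that are not chores. An item that helps an agent in one layer helps that agent in every higher layer. Moving it to that agent therefore cannot reduce total welfare in a higher layer: the recipient gains one, and the previous owner loses at most one. So we can optimize the layers from the top down without undoing earlier work (Lemma~\ref{lem:merge}).

\noindent\textbf{Capped welfare:} We compare allocations by their total utility after each agent's utility is capped at an integer $t$. Giving the leftover items to the best-off agents is optimal for every $t$. Either some agent stays above the cap, and these items cost nothing, or no agent does, and capped welfare is ordinary welfare (Lemma~\ref{lem:capped}).

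\subsection{Related Work}
The closest work is \citet{CVZ}. We take two ideas from it: counting the marginal values above a threshold gives a binary submodular function (their Lemma 3.1), and unavoidable chores should go last, to the best-off agents. For binary submodular valuations, fair and efficient allocations were obtained by \citet{BEF}, \citet{BCIZ} and \citet{VZ}. Later work maps the limits of the theorem. \citet{FVZ} show that order-neutrality is automatic when $c\ge2$, and that the problem is NP-hard without it when $c=1$. \citet{VNER} strengthen this hardness result and study max-min allocations for other value sets.

Our tools have classical roots. Merging two solutions one element at a time, while keeping a property of each, is the idea behind the theorem of \citet{MD} and its matroid version by \citet{KL}. Lemma~\ref{lem:merge} is a variant of that argument. In matroid language our layers form a chain of quotients, or a flag matroid. \citet{Shioura} relates such chains to discrete concavity, and a recent preprint of \citet{Vaduthala}, whose full text we have not seen, applies flag matroids to order-neutral valuations. Testing Lorenz dominance with capped sums is standard in the theory of majorization \citep{MOA}, and \citet[Section 4.7]{FM} use the mirror-image test for M-convex sets. Our contribution is to apply one merging step to the whole chain and to combine it with this test.

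\section{Preliminaries}\label{sec:prelims}
Let $[k]=\{1,\dots,k\}$, and abbreviate $S\cup\{o\}$ to $S+o$. There are agents $N=[n]$ and a set $O$ of $m\ge1$ items. An {\em allocation} $X$ consists of disjoint bundles $X_1,\dots,X_n\subseteq O$. We write $X_0$ for the set of remaining items and call $X$ {\em complete} if $X_0=\emptyset$. Agent $i$ has a valuation $v_i:2^O\to\mathbb R$, given by a value oracle, and her {\em utility} under $X$ is $v_i(X_i)$.

\subsection{Valuation Functions}
For a set function $v$ and $o\notin S$, the {\em marginal value} of $o$ is $\Delta_v(S,o)=v(S+o)-v(S)$. We call $v$ {\em submodular} if $v(\emptyset)=0$ and $\Delta_v(S,o)\ge\Delta_v(T,o)$ whenever $S\subseteq T$ and $o\notin T$. It is {\em binary submodular} if, in addition, every marginal value is $0$ or $1$.

\begin{definition}[$\{-1,0,c\}$-ONSUB functions]
A submodular function is {\em order-neutral} if, for every bundle $S$, adding the items of $S$ to the empty set one at a time produces the same multiset of marginal values in every order. It is {\em $\{-1,0,c\}$-ONSUB} if it is order-neutral and all its marginal values lie in $\{-1,0,c\}$.
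\end{definition}

From now on $c$ is a positive integer and every $v_i$ is $\{-1,0,c\}$-ONSUB. In particular, all utilities are integers.

\subsection{Fairness Objectives}
Let $s^X_1\le\dots\le s^X_n$ be the utilities under $X$ in sorted order. The three objectives below apply to a complete allocation $X$ and compare it with all complete allocations $Y$.

\noindent\textbf{Utilitarian Social Welfare:} Let $\USW(X)=\sum_{i\in N}v_i(X_i)$. We call $X$ \MAXUSW{} if $\USW(X)\ge\USW(Y)$ for every $Y$.

\noindent\textbf{Leximin:} $X$ is leximin if there are no $Y$ and $j\in[n]$ such that $s^Y_j>s^X_j$ and $s^Y_h=s^X_h$ for all $h<j$.

\noindent\textbf{Lorenz Dominance:} $X$ is Lorenz dominating if $\sum_{h\le j}s^X_h\ge\sum_{h\le j}s^Y_h$ for every $Y$ and every $j\in[n]$. Such an allocation is clearly leximin.

For any allocation $X$, complete or not, we use the same formula for $\USW(X)$ and define the {\em capped welfare} at $t\in\mathbb R$ by
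\[
F_t(X)=\sum_{i\in N}\min\{t,v_i(X_i)\}.
\]

\subsection{Matroid Partition}
Binary submodular functions are exactly the rank functions of matroids. Given $n$ matroids on $O$, the matroid partition algorithm finds disjoint sets, one independent in each matroid, of largest total size. Since every bundle contains an independent set whose size is the bundle's rank, this can be stated as follows.

\begin{theorem}[{\citealp{Edmonds}; see \citealp[Chapter 42]{Schrijver}}]\label{thm:edmonds}
Given value oracles for binary submodular functions $r_1,\dots,r_n$ on $O$, an allocation $A$ that maximizes $\sum_{i\in N}r_i(A_i)$ over all allocations can be computed in time polynomial in $n$ and $m$.
\end{theorem}

\section{The Layers of a $\{-1,0,c\}$-ONSUB Valuation}\label{sec:layers}
Add the items of a bundle $S$ one at a time. Let $g_i(S)$ be the number of marginal values under $v_i$ that equal $c$, and let $b_i(S)$ be the number that equal $-1$. By order-neutrality these counts do not depend on the order, so they can be computed with $O(m)$ queries. Summing the marginal values gives
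\begin{equation}\label{eq:value}
v_i(S)=c\,g_i(S)-b_i(S).
\end{equation}
For $o\notin S$, ordering $S+o$ with $o$ last gives
\begin{equation}\label{eq:counts}
\Delta_{g_i}(S,o)=\mathbb I\{\Delta_{v_i}(S,o)=c\},\qquad
\Delta_{b_i}(S,o)=\mathbb I\{\Delta_{v_i}(S,o)=-1\},
\end{equation}
where $\mathbb I$ is the indicator function. Thus $g_i$ and $b_i$ are both nondecreasing.

\begin{definition}[Layers]
The {\em layers} of agent $i$ are the functions
\[
r^k_i(S)=\min\{k,g_i(S)\}\quad\text{for }k\in[m],\qquad\qquad r^{m+1}_i(S)=|S|-b_i(S).
\]
The welfare of an allocation $X$ in layer $k\in[m+1]$ is $W_k(X)=\sum_{i\in N}r^k_i(X_i)$.
\end{definition}

\begin{lemma}\label{lem:layers}
Every layer is binary submodular. Moreover, if $\Delta_{r^k_i}(S,o)=1$, then $\Delta_{r^\ell_i}(S,o)=1$ for all $\ell$ with $k\le\ell\le m+1$.
\end{lemma}
\begin{proof}
Every layer vanishes on $\emptyset$. By \eqref{eq:counts},
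\[
\Delta_{r^k_i}(S,o)=\mathbb I\{g_i(S)<k\text{ and }\Delta_{v_i}(S,o)=c\}\quad\text{for }k\in[m],\qquad
\Delta_{r^{m+1}_i}(S,o)=\mathbb I\{\Delta_{v_i}(S,o)\ge0\}.
\]
Each condition remains true when $S$ shrinks, because $g_i$ is nondecreasing and $v_i$ is submodular. The condition for each layer also implies the condition for the next.
\end{proof}

\section{Computing a Leximin Allocation}\label{sec:leximin}
Algorithm~\ref{algo:main} has two phases. Phase 1 runs one {\em round} per layer, from the top down. Each round computes an optimal allocation $A$ for its layer and copies from $A$ only those assignments that help their recipient in that layer. Phase 2 hands out what is left. We write $Z$ for the allocation at the end of Phase 1.

\begin{algorithm}[ht]
\caption{Leximin by Merging Layers}\label{algo:main}
\DontPrintSemicolon
\KwIn{Items $O$ and $\{-1,0,c\}$-ONSUB valuations $v_1,\dots,v_n$}
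\KwOut{A complete leximin allocation}
$X_0\gets O$, and $X_i\gets\emptyset$ for all $i\in N$\;
\tcp{Phase 1: maximize welfare in every layer}
\For{$k=m+1,m,\dots,1$}{
  $A\gets$ an allocation maximizing $W_k$ (Theorem~\ref{thm:edmonds})\;
  \While{there are $i\in N$ and $o\in A_i\setminus X_i$ with $\Delta_{r^k_i}(X_i,o)=1$}{
    move $o$ to $X_i$ from the set $X_j$ that contains it (possibly $X_0$)\;
  }
}
\tcp{Phase 2: hand out the leftover items}
\While{$X_0\ne\emptyset$}{
  move any item of $X_0$ to an agent whose current utility is highest\;
}
\Return $X$\;
\end{algorithm}

\subsection{Phase 1}

\begin{lemma}\label{lem:merge}
Each round makes at most $m$ moves. The allocation $Z$ maximizes $W_k$ over all allocations for every $k\in[m+1]$, and $b_i(Z_i)=0$ for every $i\in N$.
\end{lemma}
\begin{proof}
Within a round, an item can only move to its owner in $A$, so it moves at most once.

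When round $k$ ends, every item of $A_i\setminus X_i$ has marginal value $0$ for $X_i$ under $r^k_i$. As $r^k_i$ is submodular and nondecreasing,
\[
r^k_i(X_i)=r^k_i(X_i\cup A_i)\ge r^k_i(A_i)\qquad\text{for every }i\in N.
\]
So $X$ maximizes $W_k$ at this moment. Every later move of Phase 1 is made for a lower layer. By Lemma~\ref{lem:layers}, it raises the recipient's value in layer $k$ by one, and it lowers that of the previous owner, if there is one, by at most one. Hence $W_k$ stays at its maximum.

Finally, each move raises the recipient's value in layer $m+1$ by one, again by Lemma~\ref{lem:layers}, so it leaves her count $b_i$ unchanged. Losing an item cannot increase $b_i$. These counts therefore stay at zero.
\end{proof}

The allocation $Z$ gives two upper bounds on what a complete allocation can achieve.

\begin{lemma}\label{lem:bounds}
For every complete allocation $Y$,
\begin{enumerate}
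\item[(a)] $\USW(Y)\le\USW(Z)-|Z_0|$, and
\item[(b)] $F_t(Y)\le F_t(Z)$ for every $t\in\mathbb R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $r^m_i=g_i$, equation \eqref{eq:value} reads $v_i(S)=c\,r^m_i(S)+r^{m+1}_i(S)-|S|$. Summing over the agents and using Lemma~\ref{lem:merge},
\[
\USW(Y)=cW_m(Y)+W_{m+1}(Y)-m\le cW_m(Z)+W_{m+1}(Z)-m=\USW(Z)-|Z_0|.
\]

(b) By \eqref{eq:value} and Lemma~\ref{lem:merge}, we have $v_i(Y_i)\le c\,g_i(Y_i)$ and $v_i(Z_i)=c\,g_i(Z_i)$. It is thus enough to show that
\[
\sum_{i\in N}\min\{t,c\,g_i(Y_i)\}\le\sum_{i\in N}\min\{t,c\,g_i(Z_i)\}.
\]
For $t\le0$ both sides equal $nt$. For $t=ck$ with $k\in[m]$ this is the inequality $cW_k(Y)\le cW_k(Z)$ from Lemma~\ref{lem:merge}. The other values of $t$ follow, since both sides are affine in $t$ between consecutive multiples of $c$ and constant for $t\ge cm$.
\end{proof}

\subsection{Phase 2}
Let $X$ now denote the output of the algorithm, which is complete. For each integer cap, $X$ attains one of the two bounds above.

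\begin{lemma}\label{lem:capped}
$X$ is \MAXUSW, and $F_t(X)\ge F_t(Y)$ for every integer $t$ and every complete allocation $Y$.
\end{lemma}
\begin{proof}
Phase 2 has $|Z_0|$ steps, and each lowers \USW{} by at most one. By Lemma~\ref{lem:bounds}(a) applied to $X$, together they lower it by at least $|Z_0|$. So every step lowers the recipient's utility by exactly one. Hence $\USW(X)=\USW(Z)-|Z_0|$, and $X$ is \MAXUSW{} by Lemma~\ref{lem:bounds}(a). Now fix $t$ and $Y$.

\noindent\textbf{Case 1:} Every utility under $X$ is at most $t$. Then $F_t(X)=\USW(X)\ge\USW(Y)\ge F_t(Y)$.

\noindent\textbf{Case 2:} Some utility under $X$ exceeds $t$. Utilities are integers and never rise in Phase 2, so the highest utility was at least $t+1$ throughout that phase. Each recipient therefore still had utility at least $t$ after her step, and $F_t$ never changed. By Lemma~\ref{lem:bounds}(b), $F_t(X)=F_t(Z)\ge F_t(Y)$.
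\end{proof}

\begin{theorem}\label{thm:main}
For every positive integer $c$ and all $\{-1,0,c\}$-ONSUB valuations, Algorithm~\ref{algo:main} computes a complete allocation that is Lorenz dominating, and hence leximin, using polynomial time and polynomially many value queries.
\end{theorem}
\begin{proof}
Let $Y$ be a complete allocation, let $j\in[n]$, and put $t=s^Y_j$, an integer. By Lemma~\ref{lem:capped},
\[
\sum_{h\le j}s^Y_h+(n-j)t=F_t(Y)\le F_t(X)\le\sum_{h\le j}s^X_h+(n-j)t.
\]
The last step bounds $\min\{t,s^X_h\}$ by $s^X_h$ for $h\le j$ and by $t$ for $h>j$. Cancelling $(n-j)t$ shows that $X$ is Lorenz dominating.

The algorithm makes $m+1$ calls to Theorem~\ref{thm:edmonds}, which applies by Lemma~\ref{lem:layers}. It makes at most $m(m+1)$ moves in Phase 1 and at most $m$ in Phase 2. Each test of a loop condition examines at most $m$ items, and each evaluation of a layer takes $O(m)$ queries. The number of operations and queries is thus polynomial in $n$ and $m$ alone, and all utilities involved have absolute value at most $cm$.
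\end{proof}

All leximin allocations have the same sorted utilities as $X$, so Lemma~\ref{lem:capped} and Theorem~\ref{thm:main} also give the following.

\begin{corollary}\label{cor:all}
Under $\{-1,0,c\}$-ONSUB valuations, every leximin allocation is Lorenz dominating and \MAXUSW.
\end{corollary}

\section{Discussion}\label{sec:discussion}
The proof shows where each hypothesis enters. Order-neutrality is used only to define $g_i$ and $b_i$ and to obtain \eqref{eq:counts}. Lemmas~\ref{lem:layers}, \ref{lem:merge} and \ref{lem:bounds} hold for every real $c>0$. Integrality of $c$ matters only afterwards, to ensure that an agent above the cap can absorb a whole chore. Some such restriction is needed, since the problem is NP-hard for general rational $c$ \citep[Section 7]{CVZ}.

The order of the rounds also matters: one cannot fix a fair allocation of the goods first and then simply extend it.

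\begin{example}
Take two agents and two items $o_1,o_2$. Agent $1$ values the first item she receives at $c$ and the second at $-1$. Agent $2$ is additive and values $o_1$ at $0$ and $o_2$ at $-1$. Giving $o_1$ to agent $1$ maximizes $W_1$ and $W_2$, but it makes $o_2$ a chore for both agents. Algorithm~\ref{algo:main} starts with $W_3$, which gives $o_2$ to agent $1$ and $o_1$ to agent $2$. Later rounds may propose giving $o_1$ to agent $1$, but this move is never made because it does not help her. The final utilities are $(c,0)$.
\end{example}

\section{Conclusions and Future Work}
Under $\{-1,0,c\}$-ONSUB valuations, a leximin allocation can be obtained from $m+1$ matroid partition problems by single-item moves and a greedy pass. Augmenting paths appear only inside the classical subroutine, which is used unchanged. We have not tried to optimize the running time, and it would be useful to know how much work the rounds can share. It is also natural to ask whether merging layers extends to agents with unequal entitlements.

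\begin{thebibliography}{99}

\bibitem[Babaioff et~al.(2021)]{BEF}
M.~Babaioff, T.~Ezra and U.~Feige. Fair and truthful mechanisms for dichotomous valuations. In {\em Proceedings of AAAI}, 2021. arXiv:2002.10704.

\bibitem[Benabbou et~al.(2021)]{BCIZ}
N.~Benabbou, M.~Chakraborty, A.~Igarashi and Y.~Zick. Finding fair and efficient allocations for matroid rank valuations. {\em ACM Transactions on Economics and Computation}, 9(4), 2021.

\bibitem[Cousins et~al.(2023)]{CVZ}
C.~Cousins, V.~Viswanathan and Y.~Zick. The good, the bad and the submodular: Fairly allocating mixed manna under order-neutral submodular preferences. arXiv:2307.12516, 2023.

\bibitem[Edmonds(1968)]{Edmonds}
J.~Edmonds. Matroid partition. In {\em Mathematics of the Decision Sciences, Part 1}, pages 335--345. American Mathematical Society, 1968.

\bibitem[Fitzsimmons et~al.(2024)]{FVZ}
Z.~Fitzsimmons, V.~Viswanathan and Y.~Zick. On the hardness of fair allocation under ternary valuations. arXiv:2403.00943, 2024.

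\bibitem[Frank and Murota(2018)]{FM}
A.~Frank and K.~Murota. Discrete decreasing minimization, Part II: Views from discrete convex analysis. arXiv:1808.08477, 2018.

\bibitem[Kundu and Lawler(1973)]{KL}
S.~Kundu and E.~L. Lawler. A matroid generalization of a theorem of Mendelsohn and Dulmage. {\em Discrete Mathematics}, 4:159--163, 1973.

\bibitem[Marshall et~al.(2011)]{MOA}
A.~W. Marshall, I.~Olkin and B.~C. Arnold. {\em Inequalities: Theory of Majorization and Its Applications}. Springer, second edition, 2011.

\bibitem[Mendelsohn and Dulmage(1958)]{MD}
N.~S. Mendelsohn and A.~L. Dulmage. Some generalizations of the problem of distinct representatives. {\em Canadian Journal of Mathematics}, 10:230--241, 1958.

\bibitem[Schrijver(2003)]{Schrijver}
A.~Schrijver. {\em Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem[Shioura(2012)]{Shioura}
A.~Shioura. Matroid rank functions and discrete concavity. {\em Japan Journal of Industrial and Applied Mathematics}, 29:535--546, 2012.

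\bibitem[Vaduthala(2026)]{Vaduthala}
N.~Vaduthala. Rank functions of flag matroids with applications to order-neutral submodular valuations. arXiv:2611.18989, 2026.

\bibitem[Viswanathan and Zick(2023)]{VZ}
V.~Viswanathan and Y.~Zick. Yankee Swap: A fast and simple fair allocation mechanism for matroid rank valuations. In {\em Proceedings of AAMAS}, 2023. arXiv:2206.08495.

\bibitem[Vu et~al.(2026)]{VNER}
T.~N.~A. Vu, T.~T. Nguyen, K.~Elbassioni and J.~Rothe. Settling the computational complexity of max-min allocation with ternary valuations. arXiv:2610.05237, 2026.

\end{thebibliography}
\end{document}
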